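# An elementary proof of the law of the iterated logarithm for canonical U-statistics of order two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giné, Kwapień, Latała and Zinn characterized the kernels whose U-statistics of order two satisfy the bounded law of the iterated logarithm. We give a short, self-contained proof of both directions of their theorem, using only textbook probability. Sufficiency follows from one exponential supermartingale and a truncation governed by a single function. Necessity follows from the Borel–Cantelli lemma, the Paley–Zygmund inequality and a change of measure. The proof also determines the limsup up to explicit universal factors.

## 1. Introduction

Let $X,Y,X_1,Y_1,X_2,Y_2,\dots$ be i.i.d. with law $\mu$ on an arbitrary measurable space. A *kernel* is a symmetric measurable real function $h(x,y)$. We abbreviate $Eh(X,Y)$ to $Eh$, and similarly for other functions. An integrable kernel is *canonical* if $Eh(x,Y)=0$ for $\mu$-a.e. $x$. Put

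$$U_n(h)=\sum_{1\le i<j\le n}h(X_i,X_j),\qquad L(u)=\log\log\max(u,e^e),$$

$$\Lambda(h)=\limsup_{n\to\infty}\frac{|U_n(h)|}{nL(n)},\qquad \beta(h)=\limsup_{u\to\infty}\Big(\frac{E(h^2\wedge u)}{L(u)}\Big)^{1/2}.$$

By the Hewitt–Savage law, $\Lambda(h)$ is a.s. a constant in $[0,\infty]$. For integrable $h$, define the operator norm

$$\alpha(h)=\sup\big\{E[h(X,Y)\varphi(X)\psi(Y)]:\ \varphi,\psi\text{ bounded},\ \|\varphi\|_2\le1,\ \|\psi\|_2\le1\big\}.$$

We show in Section 2 that $\beta(h)<\infty$ implies integrability.

**Theorem** (Giné–Kwapień–Latała–Zinn [7]). *For any kernel $h$, we have $\Lambda(h)<\infty$ if and only if*

- (a) *$h$ is canonical,*
- (b) *$\beta(h)<\infty$,*
- (c) *$\alpha(h)<\infty$.*

*In that case*

$$2^{-15}\max\{\alpha(h),\beta(h)\}\le\Lambda(h)\le76\max\{\alpha(h),\beta(h)\}.$$

Condition (b) is equivalent to $E(h^2\wedge u)\le C\log\log u$ for some $C$ and all $u\ge10$. Symmetry of $h$ is also the standing assumption in [7]. The statement is therefore Theorem 1.1 of [7], together with the two-sided bound for $U_n$ in its Theorem 5.2 (arXiv numbering), where the constants are unspecified.

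### Previous proofs

Sufficiency for square-integrable canonical kernels is due to Dehling [4] and Arcones and Giné [3]. Giné and Zhang [9] showed that square integrability is not necessary and that (b) is.

The proof in [7] first treats a decoupled, randomized statistic. It splits the kernel into eight pieces and applies Talagrand's inequality [15]. A second truncation argument, with Talagrand's inequality again, removes the randomization. The proof also imports tail decoupling [5], Montgomery-Smith's maximal inequality [14], Latała's lower bound for Rademacher chaos [12], and the theorem of Giné and Zhang.

Giné, Latała and Zinn [8] later obtained a Bernstein-type inequality for U-statistics that supplies the exponential estimate needed for sufficiency. Houdré and Reynaud-Bouret [11] proved a version of it by martingale methods. Both proofs use Talagrand's inequality. Adamczak and Latała [2] proved the characterization for every order. They use Adamczak's moment inequalities [1], together with [5], [9], [12] and [14]. I know of no earlier proof of the full theorem from elementary tools alone.

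### What is new

The contribution is the proof, which uses none of the results just listed. It rests on three simplifications.

1. **One supermartingale replaces the concentration inequalities.** We add to $U_n$ a decreasing multiple of the conditional variance of its next increment. The resulting negative drift pays for the variance of the whole process. This gives a maximal inequality for the original statistic, with no decoupling or randomization (Section 3).
2. **One function governs the truncation.** It is chosen so that truncating at any level increases the operator norm by at most 1. All truncation errors are then summed as geometric series (Section 4).
3. **Necessity is proved directly.** This includes the Giné–Zhang condition (b), which [2] and [7] quote (Section 5).

Ideas taken from earlier work are credited where they occur.

## 2. Elementary facts

We use Doob's maximal inequalities, the Borel–Cantelli lemmas, the classical law of large numbers and central limit theorem, and the Paley–Zygmund inequality

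$$P(T>\theta ET)\ge(1-\theta)^2\frac{(ET)^2}{ET^2}\qquad(T\ge0,\ 0<\theta<1).$$

For independent centered variables $\zeta_i$, expanding the fourth power gives

$$E\Big(\sum\zeta_i\Big)^4\le\sum E\zeta_i^4+3\Big(\sum E\zeta_i^2\Big)^2.\tag{1}$$

For independent symmetric signs $\varepsilon_i$, the same expansion gives $E(a\cdot\varepsilon)^4\le3|a|^4$, where $|a|$ is the Euclidean norm.

**Integrability.** For $u\ge1$ we have $L(u^2)\le2L(u)$ and $L(u)^3\le u$. If $\beta(h)<\infty$, then

$$E\frac{h^2}{L(|h|)^{3/2}}<\infty.\tag{2}$$

Indeed, on the set $\{2^j\le L(|h|)<2^{j+1}\}$, $j\ge0$, we have $|h|\le u_j:=\exp\exp(2^{j+1})$. This set therefore contributes at most $2^{-3j/2}E(h^2\wedge u_j^2)=O(2^{-j/2})$. In particular, (2) gives $E|h|<\infty$.

**Hoeffding's projection.** For an integrable kernel $f$, let

$$m_f(x)=Ef(x,Y),\qquad \pi f(x,y)=f(x,y)-m_f(x)-m_f(y)+Ef.$$

The kernel $\pi f$ is canonical, and

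$$U_n(f)-U_n(\pi f)=(n-1)\sum_{i\le n}\big(m_f(X_i)-Ef\big)+\binom n2Ef.\tag{3}$$

Jensen's inequality gives $\|\pi f\|_p\le4\|f\|_p$ for $p\ge1$. Since $\pi$ is an orthogonal projection in $L^2$, we have $\|\pi f\|_2\le\|f\|_2$. Also $\alpha(\pi f)\le\alpha(f)$, because testing $\pi f$ against $\varphi,\psi$ is the same as testing $f$ against $\varphi-E\varphi,\ \psi-E\psi$.

Write $U_N^*=\max_{n\le N}|U_n|$. The sequence $U_n(\pi f)$ is a martingale, and its summands are orthogonal when $f\in L^2$. Doob's inequality gives

$$P\big(U_N^*(\pi f)>Nt\big)\le\min\Big\{\frac{Ef^2}{t^2},\ \frac{2NE|f|}{t}\Big\}.\tag{4}$$

For bounded $f$, put

$$v_f(x)=Ef(x,Y)^2,\qquad R_N(f)=\frac{Ef^4}{N^2}+\frac{Ev_f^2}{N}.$$

The function $\pi f(x,\cdot)$ is the centered version of $f(x,\cdot)-m_f$. Hence $v_{\pi f}\le2v_f+2Ev_f$ and $\|v_{\pi f}\|_2\le4\|v_f\|_2$. Together with $\|\pi f\|_4\le4\|f\|_4$, this yields

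$$R_N(\pi f)\le256R_N(f).\tag{5}$$

## 3. A maximal inequality

**Lemma 1.** *Let $g$ be a bounded canonical kernel with $\alpha(g)\le1$. For all $N\ge1$ and $t>0$,*

$$P\big(U_N^*(g)>N(8t+Eg^2+1)\big)\le2e^{-t}+4R_N(g).$$

*Proof.* Write $v=v_g$ and $R=R_N(g)$. We may assume $R\le1$. Let $E_n$ denote conditional expectation given $X_1,\dots,X_n$. Norms and inner products in this proof are those of $L^2(\mu)$.

Put $g_x=g(x,\cdot)$ and $G\varphi(x)=\langle g_x,\varphi\rangle$. The operator $G$ has norm at most 1, and every function in its range has mean zero. With $S_n=\sum_{i\le n}g_{X_i}$, we have

$$U_n(g)-U_{n-1}(g)=S_{n-1}(X_n),\qquad \|S_n\|^2-\|S_{n-1}\|^2=2(GS_{n-1})(X_n)+v(X_n).$$

For $0\le n\le N$, define

$$\theta_n=1-\frac nN,\qquad W_n=U_n(g)+\frac{\theta_n}2\|S_n\|^2.$$

Then $W_0=0$ and

$$W_n-W_{n-1}=d_n-\frac{\|S_{n-1}\|^2}{2N}+\frac{\theta_n}2v(X_n),\qquad d_n:=(S_{n-1}+\theta_nGS_{n-1})(X_n).$$

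We have $E_{n-1}d_n=0$ and, since $\|G\|\le1$, also $E_{n-1}d_n^2\le4\|S_{n-1}\|^2$. Setting $\xi_n=d_n/(8N)$ and summing the increments, we obtain

$$U_n(g)\le W_n\le8N\sum_{j\le n}\big(\xi_j-E_{j-1}\xi_j^2\big)+\frac12\sum_{j\le N}v(X_j)\qquad(n\le N).\tag{6}$$

We now exclude three events.

*The compensated sum.* We use the standard supermartingale argument (compare Freedman [6]). For all real $x$ we have $e^x1_{\{x\le1\}}\le1+x+x^2$. Hence

$$\prod_{j\le n}\exp\big(\xi_j-E_{j-1}\xi_j^2\big)1_{\{\xi_j\le1\}}$$

is a nonnegative supermartingale starting at 1. So the event that all $\xi_j\le1$ and the first sum in (6) exceeds $t$ for some $n\le N$ has probability at most $e^{-t}$.

*Large increments.* Fix $n$ and write

$$d_n=\sum_{i<n}q(X_i,X_n),\qquad q(x,y)=g(x,y)+\theta_n\langle g_x,g_y\rangle.$$

For a.e. $y$, the function $q(\cdot,y)=g_y+\theta_nGg_y$ has mean zero and squared norm at most $4v(y)$. Since $\langle g_x,g_y\rangle^2\le v(x)v(y)$ and $R\le1$,

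$$Eq^4\le8Eg^4+8(Ev^2)^2\le16N^2R.$$

Applying (1) conditionally on $X_n$ gives

$$Ed_n^4\le NEq^4+48N^2Ev^2\le64N^3R.$$

Therefore $P(\max_{n\le N}\xi_n>1)\le64N^4R/(8N)^4\le R$.

*The last sum.* By Chebyshev's inequality,

$$P\Big(\sum_{j\le N}v(X_j)>N(Eg^2+1)\Big)\le\frac{Ev^2}N\le R.$$

Outside these three events, (6) gives $\max_{n\le N}U_n(g)\le N(8t+Eg^2+1)$. The same argument applies to $-g$. ∎

## 4. Sufficiency

From now on,

$$N=2^k,\qquad\ell=L(N),\qquad\text{so that}\quad e^{-\ell}=\frac1{k\log2}\quad(k\ge4).$$

Assume (a), (b) and (c). The quantities $\alpha,\beta,\Lambda$ are positively homogeneous in $h$. It therefore suffices to prove $\Lambda(h)\le76$ when $\alpha(h)\le1$ and $\beta(h)\le1$.

### The truncation

Define

$$w=\frac{|h|}{L(|h|)^{3/2}},\qquad V(x)=E\big[|h(x,Y)|\,w(x,Y)\big],\qquad \rho(x,y)=\max\{w(x,y),V(x),V(y)\}.$$

These functions do not depend on $k$. By (2), $EV=E[|h|w]<\infty$.

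For each $k$, put $A=\{V\le N\}$ and $M=N/\ell^4$. Split the kernel $f=h1_{A\times A}$ as $f=h_1+h_2+h_3$, where

$$h_1=h1_{\{\rho\le M\}},\qquad h_2=h1_{\{M<\rho\le N\}},\qquad h_3=f1_{\{\rho>N\}}.$$

All truncation errors will be bounded in terms of

$$p_k=\mu(A^c),\qquad\delta_k=E\Big[|h|w\,\min\Big(\frac\rho N,\frac N\rho\Big)^{1/8}\Big].$$

Summing geometric series inside the expectations gives

$$\sum_k2^kp_k\le2EV<\infty,\qquad\sum_k\delta_k\le\frac{2EV}{1-2^{-1/8}}<\infty.\tag{7}$$

We also record that

$$w\le N\quad\Longrightarrow\quad|h|\le N^2\ \text{ and }\ |h|\le3\ell^{3/2}w.\tag{8}$$

The first bound holds because $w\ge|h|^{1/2}$ when $|h|\ge1$. The second follows from $L(N^2)\le2\ell$.

### The main part $h_1$

We first show that $\alpha(h_1)\le2$. Let $B=\{V\le M\}$. Then

$$h_1=h1_{B\times B}-\tilde h,\qquad\tilde h=h1_{B\times B}1_{\{w>M\}}.$$

Clearly $\alpha(h1_{B\times B})\le1$. Moreover, $E|\tilde h(x,Y)|\le1_B(x)V(x)/M\le1$. So for $\|\varphi\|_2,\|\psi\|_2\le1$,

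$$E\big|\tilde h(X,Y)\varphi(X)\psi(Y)\big|\le\tfrac12E\big[|\tilde h(X,Y)|\,(\varphi(X)^2+\psi(Y)^2)\big]\le1.$$

This proves the claim. (The last step is Schur's test, which is also used in [7].)

By (8), $h_1$ is bounded, and $Eh_1^2\le E(h^2\wedge N^4)\le2\ell$ for large $k$. Also by (8), $v_{h_1}\le3\ell^{3/2}V$. On $\{\rho\le M\}$ we have $1\le\ell\le(N/\rho)^{1/4}$. Hence

$$\frac{Eh_1^4}{N^2}\le27\,E\Big[|h|w\,\ell^{9/2}\Big(\frac\rho N\Big)^21_{\{\rho\le M\}}\Big]\le27\delta_k,$$

$$\frac{Ev_{h_1}^2}N=\frac{E[h_1(X,Y)^2v_{h_1}(X)]}N\le9\,E\Big[|h|w\,\ell^3\frac\rho N1_{\{\rho\le M\}}\Big]\le9\delta_k.$$

Apply Lemma 1 to $g=\pi h_1/2$ with $t=2\ell$, and use (5). For large $k$ and an absolute constant $C$, we get

$$P\big(U_N^*(\pi h_1)>34N\ell\big)\le2e^{-2\ell}+C\delta_k.\tag{9}$$

### The parts $h_2$ and $h_3$

Where $h_2\ne0$, we have $\ell^{-1/2}<(\rho/N)^{1/8}\le1$. By (4) and (8),

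$$P\big(U_N^*(\pi h_2)>N\ell\big)\le\frac{Eh_2^2}{\ell^2}\le3E\big[|h|w\,\ell^{-1/2}1_{\{M<\rho\le N\}}\big]\le3\delta_k.\tag{10}$$

Where $h_3\ne0$, we have $w=\rho>N$, so $N|h|=|h|w\cdot N/\rho$. By (4),

$$P\big(U_N^*(\pi h_3)>N\ell\big)\le2NE|h_3|\le2\delta_k.\tag{11}$$

### From $\pi f$ back to $h$

As in [7], the operator norm controls the centering terms. Since $h$ is canonical,

$$m_f(x)=-1_A(x)E\big[h(x,Y)1_{A^c}(Y)\big]\ \text{ a.e.},\qquad Ef=E\big[h(X,Y)1_{A^c}(X)1_{A^c}(Y)\big].$$

Since $\alpha(h)\le1$, testing $m_f$ against bounded functions gives $Em_f^2\le p_k$. For the same reason, $|Ef|\le p_k$.

By a union bound and Doob's inequality, with probability at least $1-2Np_k$ we have both

$$X_1,\dots,X_N\in A\qquad\text{and}\qquad\max_{n\le N}\Big|\sum_{i\le n}\big(m_f(X_i)-Ef\big)\Big|\le1.$$

On this event $U_n(h)=U_n(f)$ for all $n\le N$, and (3) gives $U_N^*(h-\pi f)\le N+N^2p_k$. By (7), $Np_k\to0$. So for large $k$,

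$$P\big(U_N^*(h-\pi f)>2N\ell\big)\le2Np_k.\tag{12}$$

The right sides of (9)–(12) are summable in $k$, by (7) and because $e^{-2\ell}=O(k^{-2})$. By Borel–Cantelli, almost surely $U_N^*(h)\le38N\ell$ for all large $k$. For $N/2<n\le N$ we have $N\ell\le(2+o(1))nL(n)$. Hence $\Lambda(h)\le76$. ∎

## 5. Necessity

Assume $\Lambda=\Lambda(h)<\infty$, and fix $K>64\Lambda$. No integrability of $h$ is assumed. Let $\varepsilon_i,\varepsilon_j'$ be independent symmetric signs, independent of the samples, and put

$$Z_{N,u}=\sum_{i\le N}\sum_{j\le u}\varepsilon_i\varepsilon_j'h(X_i,Y_j).$$

### Independent blocks

The following reduction is a version of one due to Giné and Zhang [9].

**Lemma 2.** $\displaystyle\sum_kP\big(|Z_{N,N}|>KN\ell\big)<\infty.$

*Proof.* For a finite set $F$ of indices, let $U(F)$ be the sum of $h(X_i,X_j)$ over $i<j$ in $F$. Consider the integer intervals

$$F_k=[1,2N],\qquad I_k=(2N,3N],\qquad J_k=(3N,4N].$$

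The blocks $I_k\cup J_k$ are disjoint for different $k$.

Take any deterministic sets $D_k\subset I_k\cup J_k$. Reorder each block so that $D_k$ comes first. The reordered sample is still i.i.d., and every $F_k\cup D_k$ is an initial segment of it, of length at most $4N$. Therefore

$$\limsup_k\frac{|U(F_k\cup D_k)|}{N\ell}\le4\Lambda\quad\text{a.s.}\tag{13}$$

For $I\subset I_k$ and $J\subset J_k$,

$$\sum_{i\in I,\,j\in J}h(X_i,X_j)=U(F_k\cup I\cup J)-U(F_k\cup I)-U(F_k\cup J)+U(F_k).\tag{14}$$

Now let $Z_k'=\sum_{i\in I_k,\,j\in J_k}\varepsilon_i\varepsilon_jh(X_i,X_j)$. Fix the signs, and split $I_k$ and $J_k$ according to them. This writes $Z_k'$ as a signed sum of four sums of the form (14). By (13) and Fubini's theorem,

$$\limsup_k\frac{|Z_k'|}{N\ell}\le64\Lambda<K\quad\text{a.s.}$$

The variables $Z_k'$ are independent, and $Z_k'$ has the law of $Z_{N,N}$. The second Borel–Cantelli lemma finishes the proof. ∎

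### Proof of (b)

Call $k$ *good* if $P(|Z_{N,N}|>KN\ell)\le e^{-\ell}$. Since $e^{-\ell}=1/(k\log2)$, Lemma 2 shows that every interval $[j,2j]$ with $j$ large contains a good $k$.

Fix a large good $k$. Choose a power of two $r$ with $\ell/12<r\le\ell/6$. Put $u=N/r$, an integer with $u\ge\sqrt N$, and let $\sigma^2=E(h^2\wedge u)$. We claim that

$$\sigma^2\le\max\{1,\,96K^2\ell\}.\tag{15}$$

Assume $\sigma^2\ge1$. We first apply Paley–Zygmund twice, as in Giné and Zinn [10]. Let

$$T=\sum_{i\le N}\sum_{j\le u}\big(h(X_i,Y_j)^2\wedge u\big),\qquad ET=Nu\sigma^2.$$

Each summand is correlated with at most $2N$ summands, and each covariance is at most $u\sigma^2$. So $\operatorname{Var}T\le2N^2u^2\sigma^2\le2(ET)^2$, and hence $P(T>ET/2)\ge1/12$.

Let $E_\varepsilon$ denote expectation over all the signs, with the samples fixed. Write $Z_{N,u}=\sum_j\varepsilon_j'\zeta_j$, where $\zeta_j=\sum_i\varepsilon_ih(X_i,Y_j)$. Then $E_\varepsilon Z_{N,u}^2\ge T$, and

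$$E_\varepsilon Z_{N,u}^4\le3E_\varepsilon\Big(\sum_j\zeta_j^2\Big)^2\le3\Big(\sum_j(E_\varepsilon\zeta_j^4)^{1/2}\Big)^2\le9\big(E_\varepsilon Z_{N,u}^2\big)^2.$$

So when $T>0$, the event $Z_{N,u}^2>T/4$ has conditional probability at least $1/16$. Put $s=\sigma\sqrt{Nu/8}$. By symmetry,

$$P(Z_{N,u}>s)\ge\frac12\cdot\frac1{16}\cdot\frac1{12}>e^{-6}.$$

Now split the indices $j\le N$ in $Z_{N,N}$ into $r$ groups of size $u$. Given $(X_i,\varepsilon_i)_{i\le N}$, the $r$ group sums are i.i.d. Jensen's inequality therefore gives

$$P(Z_{N,N}>rs)\ge E\Big[P\big(Z_{N,u}>s\,\big|\,(X_i,\varepsilon_i)_{i\le N}\big)^r\Big]\ge P(Z_{N,u}>s)^r>e^{-\ell}.$$

Since $k$ is good, $rs\le KN\ell$. This means $\sigma^2\le8K^2\ell^2/r\le96K^2\ell$, which proves (15).

Finally, given a large real $x$, put $j=\lceil2\log_2x\rceil$ and choose a good $k\in[j,2j]$. Then $x\le\sqrt N\le u$ and $\ell=L(x)+O(1)$. So (15) gives $\beta(h)\le10K$. In particular, $h$ is integrable.

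### Proof of (c)

We need only a weak form of the lower bounds of Montgomery-Smith [13] and Latała [12]. It has a short direct proof.

**Lemma 3.** *For $a\in\mathbb R^N$ and $b\in[-1,1]^N$,*

$$P\Big(|a\cdot\varepsilon|\ge\frac{|a\cdot b|}8\Big)\ge\frac3{16}e^{-|b|^2}.$$

*Proof.* We may assume $a\ne0$. Paley–Zygmund gives $P(|a\cdot\varepsilon|>|a|/2)\ge3/16$. This settles the case $|a\cdot b|\le4|a|$.

Otherwise, let $Q$ have density $\prod_i(1+b_i\varepsilon_i)$ with respect to $P$. Under $Q$ the signs are independent with means $b_i$, so $a\cdot\varepsilon$ has mean $a\cdot b$ and variance at most $|a|^2$. By Chebyshev's inequality, the event $\Gamma=\{|a\cdot\varepsilon|\ge|a\cdot b|/2\}$ has $Q(\Gamma)\ge3/4$. By Cauchy–Schwarz,

$$\frac9{16}\le Q(\Gamma)^2\le P(\Gamma)\prod_i(1+b_i^2)\le P(\Gamma)e^{|b|^2}.\qquad∎$$

Let $H$ be a fixed $N\times N$ matrix and let $b,b'\in[-1,1]^N$. Apply Lemma 3 first to $\varepsilon$, with $a=Hb'$ and $b$. Then, conditionally on $\varepsilon$, apply it to $\varepsilon'$, with $a=H^{\mathsf T}\varepsilon$ and $b'$. This gives

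$$P\Big(|\varepsilon^{\mathsf T}H\varepsilon'|\ge\frac{|b^{\mathsf T}Hb'|}{64}\Big)\ge\Big(\frac3{16}\Big)^2e^{-|b|^2-|b'|^2}.\tag{16}$$

Suppose that bounded functions $\varphi,\psi$ with $\|\varphi\|_2,\|\psi\|_2\le1$ satisfy $E[h(X,Y)\varphi(X)\psi(Y)]>512K$. Following [7], take

$$H=\big(h(X_i,Y_j)\big)_{i,j\le N},\qquad b_i=\sqrt{\frac\ell{8N}}\,\varphi(X_i),\qquad b_j'=\sqrt{\frac\ell{8N}}\,\psi(Y_j).$$

For large $k$, both vectors lie in $[-1,1]^N$.

For every integrable $F$, the averages $N^{-2}\sum_{i,j\le N}F(X_i,Y_j)$ converge to $EF$ in $L^1$. Indeed, for bounded $F$ their variance is $O(1/N)$, and the general case follows by $L^1$ approximation. Hence, with probability tending to 1,

$$|b|^2+|b'|^2\le\ell/2\qquad\text{and}\qquad b^{\mathsf T}Hb'>64KN\ell.$$

Applying (16) conditionally on the samples, we get for all large $k$

$$P\big(|Z_{N,N}|>KN\ell\big)\ge\frac12\Big(\frac3{16}\Big)^2e^{-\ell/2}.$$

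The right side is a constant multiple of $k^{-1/2}$, which contradicts Lemma 2. Thus $\alpha(h)\le512K$. Letting $K\downarrow64\Lambda$ in the bounds for $\alpha$ and $\beta$, we obtain

$$\max\{\alpha(h),\beta(h)\}\le2^{15}\Lambda(h).$$

### Proof of (a)

Taking $\psi=1$ in the definition of $\alpha(h)$ shows that $m_h\in L^2(\mu)$. So $h-\pi h$ is square integrable. Since

$$(\pi h)^2\wedge u\le2(h^2\wedge u)+2(h-\pi h)^2,$$

we have $\beta(\pi h)<\infty$. Also $\pi h$ is canonical and $\alpha(\pi h)\le\alpha(h)$. By Section 4, $\Lambda(\pi h)<\infty$.

Thus both $U_n(h)$ and $U_n(\pi h)$ are a.s. $O(nL(n))$. Identity (3) gives

$$\sum_{i\le n}\Big(m_h(X_i)-\frac{Eh}2\Big)=O(L(n))=o(\sqrt n)\quad\text{a.s.}$$

The summands are i.i.d. and square integrable, with mean $Eh/2$. The law of large numbers forces $Eh=0$. The central limit theorem then forces $m_h=0$ a.e. So $h$ is canonical, and the theorem is proved. ∎
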